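\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}
\newcommand{\stc}{\operatorname{sc}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\perm}[1]{\langle #1\rangle}
\title{A Factor-Four Lower Bound for Complementing\\
Two-Way Deterministic Finite Automata over Two Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $n$-state two-way deterministic finite automaton can be complemented
with at most $4n$ states. The factor four was known to be necessary only
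for alphabets that grow with $n$; over a fixed alphabet the best lower
bound was $2n$. We construct $n$-state automata over two letters whose
complements need $4n-O(n^{3/4})$ states, and over four letters whose
complements need $4n-O(1)$ states. The optimal factor is therefore four
for every alphabet with at least two letters. The complementing automaton
is arbitrary and may loop. The proof first forces it to make many disjoint
traversals of two adjacent blocks, and then converts traversals into states
by sliding the boundary between the blocks. The same bounds hold for making
a two-way automaton halt on every input.
\end{abstract}

\section{Introduction}\label{sec:intro}

A two-way deterministic finite automaton (2DFA) may reject a word by
running forever. An automaton for the complement must accept such a word
in finite time, so it needs some way of detecting loops.
Sipser~\cite{SipserHalting} showed how to do this by searching the
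configuration graph backward. Geffert, Mereghetti, and Pighizzini
(GMP)~\cite{GMP} carried out the search with $4n$ states for an $n$-state
2DFA, and asked whether any increase is necessary.

Arif~\cite{Arif1} answered their question with a lower bound of $2n$ over
three letters, leaving the optimal factor between two and four. In a second
paper~\cite{Arif2} he proved that the cost over unrestricted alphabets is
exactly $4n-3$ for $n\ge93$, in GMP's acceptance convention. That witness
has $(2n)^{n-1}$ letters, one for each possible column of a transition
table, and the paper leaves open how small the alphabet can be. For fixed
alphabets the best lower bound remained $2n$.

We show that two letters already force the factor four. Let $C_j(n)$ be the
worst-case number of states needed to complement an $n$-state 2DFA over $j$
letters. We prove
\[
 C_2(n)\ge 4n-O(n^{3/4}),\qquad C_4(n)\ge 4n-O(1).
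\]
Thus $C_j(n)/n\to4$ for every $j\ge2$. One letter is not enough: a unary
2DFA can be made sweeping with one more state~\cite{KO11}, which gives
$C_1(n)\le2n+O(1)$ by~\cite[Theorem~7.1]{Arif1}.

Almost all states of our witnesses lie in two \emph{banks}, which nearly
coincide. The letter $\la$ permutes the first bank and moves right. The
letter $\lb$ permutes the second and moves left. The few other states carry
a label across the tape. Some labels enter a bank, and where they come out
decides whether they merge with another label.

The lower bound has two parts. The first shows that a small complementing
automaton cannot ignore a possible merge: the computations that carry the
receiving label must inspect the block in which the merge is decided.
Otherwise we could put many copies of the merge on one tape and drive the
automaton into a loop. This produces about $2n$ traversals of a block of
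$\lb$'s and about $2n$ traversals of an adjacent block of $\la$'s, all
disjoint.

Each block by itself accounts for only $2n$ states, and the automaton may
use the same states in both. The second part shows that the two counts can
nevertheless be added. We compare the words $\lb^i\la^{\ell-i}$ and
$\la^i\lb^{\ell-i}$ with $\la^\ell$ and $\lb^\ell$, and sum an inequality
over all positions $i$ of the cut. This step needs no variety of letters,
and it applies to every 2DFA.

\paragraph{Related work.}
The action of a group on through channels, and the reading of traversals as
queries, come from~\cite{Arif1}. Lemma~\ref{lem:guard} is a form of the
results in \cite[Section~4]{Arif1} and \cite[Section~4]{Arif2}. We prove it
from a word with the fewest channels, in the spirit of Sipser's argument
for sweeping automata~\cite{SipserSweeping}. Lemma~\ref{lem:labels} is close
to \cite[Lemma~4.4]{Arif2}, and Lemma~\ref{lem:two} is a simple case of the
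query obstruction in~\cite{Arif1}. The transfer of a support bound from an
inner block to an outer group, used in Section~\ref{sec:four}, appears in
\cite[Section~5.3]{Arif2}. Cycles of prime length are a standard device for
unary automata~\cite{Chrobak}. The main new ingredients are the witnesses,
the sliding-cut inequality (Theorem~\ref{thm:slide}), and the merge
obstruction (Lemma~\ref{lem:merge}). We quote two results on permutation
groups, from Babai~\cite{Babai} and from Dixon and Mortimer~\cite{DM}.

\section{Preliminaries and main result}\label{sec:model}

\subsection{Automata and acceptance}

We use the model of~\cite{Arif1}. A 2DFA has one initial state, one final
state, and a partial transition function. Every transition moves the head
one cell to the left or right. The input lies between endmarkers $\LL$ and
$\RR$, on which the head moves inward. A \emph{configuration} is a state
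together with a cell. The run starts on $\LL$ and accepts when it is on
$\LL$ in the final state. All other runs reject, whether finite or infinite.
Section~\ref{sec:other} transfers the results to GMP's convention.

\subsection{State complexity}

Let $\stc(L)$ be the least number of states of a 2DFA for $L$. Then $C_j(n)$
is the maximum of $\stc(\overline{L(A)})$ over all 2DFAs $A$ with $j$ letters
and at most $n$ states. It is nondecreasing in $j$ and $n$, and
$C_j(n)\le4n$ by \cite[Corollary~7.2]{Arif1}.

\begin{theorem}[Factor four over fixed alphabets]\label{thm:main}
There is a constant $c$ such that, for all $n\ge1$,
\[
 C_2(n)\ge4n-c\,n^{3/4}\qquad\text{and}\qquad C_4(n)\ge4n-c .
\]
Consequently $C_j(n)=(4-o(1))n$ for every $j\ge2$.
\end{theorem}

It suffices to treat large $n$. We call the witness the \emph{source}, and
an automaton for its complement the \emph{target}. Maps are composed from
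right to left. We write $\Sym(\Omega)$ and $\Alt(\Omega)$ for the symmetric
and alternating groups on $\Omega$.

\section{The witnesses}\label{sec:witness}

\subsection{A common construction}

The alphabet is a disjoint union $\Sigma_a\sqcup\Sigma_b$ with
$\la\in\Sigma_a$ and $\lb\in\Sigma_b$. We refer to $a$ and $b$ as
\emph{types}. A source is specified by the following data:
\begin{itemize}
\item two overlapping finite sets $D_a,D_b$, the \emph{banks};
\item for each letter $x$, a permutation $\pi_x$ of the bank of its type;
\item a finite set of \emph{calls}, each with a type and an \emph{entry}
in the bank of that type;
\item an integer $K\ge2$.
\end{itemize}
An \emph{exit} is an element of exactly one bank. A \emph{trunk} is a pair
consisting of an exit and a type. A \emph{label} is a trunk or a call. Let
$\Omega$ be the set of labels and $k=|\Omega|$. We require $k\ge2K+1$ and fix
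distinct labels $u_1,\dots,u_K,y_0,\dots,y_K$. Let $\widehat\Omega$ consist
of $\Omega$ and one spare copy of each label. Choose three maps
$f_1,f_2,f_3$ that generate all maps $\widehat\Omega\to\widehat\Omega$: a
full cycle, an adjacent transposition, and a collapse of one point onto
another.

The elements of $D_a\cup D_b$ are states, with transitions
\[
 \delta(q,x)=(\pi_xq,+1)\quad(q\in D_a,\ x\in\Sigma_a),\qquad
 \delta(q,x)=(\pi_xq,-1)\quad(q\in D_b,\ x\in\Sigma_b).
\]
An exit $\xi$ that reads a letter of the other type moves right into a new
state $\xi^1$. The next table lists further states and their successors,
for all $\omega\in\widehat\Omega$ and all exits $\xi$. Its transitions all
move right.
\[
\begin{array}{c|cc}
 \text{state}&\Sigma_a&\Sigma_b\\\hline
 (\omega,0)&(\omega,0')&(\omega,0'')\\
 (\omega,0')&(f_1\omega,0)&(f_2\omega,0)\\
 (\omega,0'')&(f_3\omega,0)&(\omega,1)\\
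 (\omega,1)&(\omega,1)&(\omega,2)\\
 (\omega,2)&(\omega,3)&(\omega,2)
\end{array}
\qquad
\begin{array}{c|cc}
 \text{state}&\Sigma_a&\Sigma_b\\\hline
 (\omega,3)&(\omega,3)&(\omega,4)\\
 (\omega,4)&(\omega,5)&(\omega,4)\\
 (\omega,5)&\text{undefined}&(\omega,0)\\
 \xi^1&\xi^2&\xi^1\\
 \xi^2&((\xi,b),3)&((\xi,a),0)
\end{array}
\]
There is one exception. If $\omega$ is a call, then $(\omega,2)$ on a letter
of $\Sigma_a$ goes to the entry of the call. It moves right if the call has
type $a$, and left if it has type $b$.

Finally, states $\rho_0,\dots,\rho_K$ sweep left over ordinary letters. On
$\RR$, the state $(y_j,0)$ goes to $\rho_j$. On $\LL$, the state $\rho_j$
goes to $(u_j,0)$ for $j\ge1$. The initial state is $\rho_1$ and the final
state is $\rho_0$. All other transitions are undefined. The number of states
is
\begin{equation}\label{eq:size}
 |D_a\cup D_b|+O(k).
\end{equation}

\subsection{Words acting on labels}

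A word $W$ \emph{acts as} a map $f$ if, for each $\omega$ in the domain of
$f$, the source entering $W$ from the left in state $(\omega,0)$ first leaves
$W$ on the right, in state $(f\omega,0)$. Every map of $\widehat\Omega$ to
itself is the action of a word in $\{\la\la,\la\lb,\lb\la\}^+$. Unless stated
otherwise, we consider actions on $\Omega$ only.

Start the source on the $\la$ of a factor $\la\lb$, in a state $q\in D_a$. It
alternates between the two cells until an exit reads a letter of the other
type. Denote this exit by $\ex_a(q)$. For $q\in D_b$ define $\ex_b(q)$ in
the same way, starting on the $\lb$. In both witnesses these maps will be
defined everywhere.

A \emph{core} is a word $V=V_1V_2V_3V_4$ in which $V_1,V_3\in\Sigma_a^+$ end
with $\la$, the words $V_2,V_4\in\Sigma_b^+$ begin with $\lb$, and each part
has length at least two. By the table, $\lb\lb\,V\la\lb$ fixes every element
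of $\widehat\Omega$ except the calls. A call enters its bank at the boundary
between $V_2$ and $V_3$. A call of type $a$ reaches the last cell of $V_3$ in
some state $q$, and comes out as the trunk $(\ex_a(q),a)$. A call of type $b$
reaches the first cell of $V_2$ in some state $q$, and comes out as
$(\ex_b(q),b)$. We call this the \emph{trunk of the call in $V$}.

\begin{lemma}[Framing]\label{lem:frame}
Declare some calls \emph{active}, and \emph{reserve} pairwise disjoint sets
of trunks for them. There are a prefix and a suffix that turn every core $V$
into a word with the following action. Labels other than active calls are
fixed. An active call whose trunk in $V$ is $v$ is sent to the call for which
$v$ is reserved, or to $v$ itself if $v$ is unreserved.
\end{lemma}
\begin{proof}
The prefix sends reserved trunks and inactive calls to their spare copies,
and then has $\lb\lb$. The suffix has $\la\lb$, and then sends spare copies
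back and each reserved trunk to its call.
\end{proof}

\subsection{The two-letter witness}

Let $\Sigma_a=\{\la\}$ and $\Sigma_b=\{\lb\}$. By Chebyshev's estimates, the
number of primes in $[2n^{3/4},4n^{3/4}]$ is at least a constant times
$n^{3/4}/\log n$. Hence some $\lceil n^{1/4}\rceil$ of them,
$p_1<p_2<\cdots$, lie in an interval of length $O(n^{1/4}\log n)$. Write
$p_1=2h+1$. An integer $s\le n^{1/4}$ will be chosen below.

Take disjoint sets $I_0,\dots,I_{2s}$ of size $h$. For $1\le j\le2s$, let
$\Delta_j$ consist of $I_{j-1}\cup I_j$ and $p_{\lceil j/2\rceil}-2h$
private states. Order $\Delta_j$ cyclically, alternating between $I_{j-1}$
and $I_j$ and then listing the private states. The $\Delta_j$ with $j$ odd
are the cycles of $\pi_\la$, and their union is $D_a$. Those with $j$ even
are the cycles of $\pi_\lb$, and their union is $D_b$. The exits are the
private states and the elements of $I_0\cup I_{2s}$. Give each cycle $s$
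calls of its type, with distinct entries in that cycle.

Then $k=\Theta(n^{3/4})$. Put $r=\lceil4n/k\rceil$ and $K=2r+1$. By
\eqref{eq:size}, the source has at most $2sh+c_0n^{3/4}$ states, for an
absolute constant $c_0$. Choose $s=\lfloor(n-c_0n^{3/4})/(2h)\rfloor$. The
source has at most $n$ states, and for large $n$
\begin{equation}\label{eq:parameters}
 2sh=n-O(n^{3/4}),\qquad s,K=\Theta(n^{1/4}),\qquad s^2(s+1)<2h .
\end{equation}

\begin{lemma}[Distinct exits]\label{lem:exits}
The maps $\ex_a$ and $\ex_b$ are defined everywhere. Each is injective on
every cycle of its type.
\end{lemma}
\begin{proof}
Each step between the two cells uses one cycle. Suppose a step uses
$\Delta_j$ and does not end in an exit. If it ends in $I_j$, then the next
step uses $\Delta_{j+1}$ and ends in $I_{j+1}$ or in a private state. The
indices of the cycles therefore keep increasing. If it ends in $I_{j-1}$,
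they keep decreasing. So an exit is reached and no cycle is used twice.

Distinct configurations have distinct successors under these steps, and the
exit determines the last configuration. If two starting configurations have
the same exit, one is thus reached from the other. They cannot then use the
same cycle.
\end{proof}

\subsection{The four-letter witness}

Let $\Sigma_a=\{\la,\la'\}$, $\Sigma_b=\{\lb,\lb'\}$, $K=37$, and
$\kappa=5001$. Put
\[
 D_a=\{1,\dots,d\}\cup\{w_a\}\cup P_a,\qquad
 D_b=\{1,\dots,d\}\cup\{w_b\}\cup P_b,
\]
where $|P_a|=|P_b|=\kappa$ and the banks share only $1,\dots,d$. Let
$\pi_\la=(1\ 2\ \cdots\ d\ w_a)$, and let $\pi_{\la'}$ be a cycle on
$\{w_a\}\cup P_a$. Each element of $P_a$ is the entry of one call of type
$a$. Type $b$ is defined in the same way. Here $k=6\kappa+4$ is constant, so
we can choose $d=n-O(1)$ to obtain $n$ states.

Two cycles with exactly one common point generate at least the alternating
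group on their union, and $\pi_{\la'}$ is odd. Thus $\Sigma_a^+$ induces all
permutations of $D_a$. The map $\ex_a$ fixes each element of $P_a$. It sends
every other element of $D_a$ to $w_a$ or $w_b$, since each step increases a
numerical state by one. The same statements hold for type $b$.

\section{Through channels and a sliding cut}\label{sec:channels}

Fix a target with state set $Q$, and let $m=|Q|$. In this section all
computations are those of the target, and its language plays no role.

\subsection{Guards and paths}

A \emph{traversal} of a nonempty ordinary word $E$ is a piece of computation
that enters $E$ at one end, in any state, and first leaves it at the other
end. Its \emph{channel} consists of its direction and the state in which it
leaves. Let $\mathcal W$ be a nonempty set of nonempty words that is closed
under concatenation. A \emph{guard} for $\mathcal W$ is a member with the
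fewest channels.

Let $E$ be a guard, $\chi$ a channel of $E$, and $X$ any ordinary word. The
\emph{path} of $\chi$ in $EXE$ starts in the state of $\chi$. It starts just
to the right of the first $E$ if $\chi$ is rightward, and just to the left of
the second $E$ otherwise. It continues until it leaves $EXE$. If it does
leave, its last step completes a traversal of a copy of $E$. Denote the
channel of that traversal by $[X]\chi$. Thus $[X]$ is a partial map on the
channels of $E$.

\begin{lemma}[The group of a guard]\label{lem:guard}
Let $E$ be a guard for $\mathcal W$, and let
$X,X'\in\mathcal W\cup\{\varepsilon\}$.
\begin{enumerate}
\item $E$ has at most $m$ channels.
\item $[X]$ is a permutation preserving directions. No configuration occurs
twice on the paths in $EXE$.
\item Let $\perm X$ equal $[X]$ on rightward channels and $[X]^{-1}$ on
leftward channels. Then $\perm{XEX'}=\perm{X'}\perm X$. In particular the
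permutations $\perm X$ form a group.
\item If $\perm X=\perm{X'}$, then replacing $EXE$ by $EX'E$ in an input does
not change acceptance.
\end{enumerate}
\end{lemma}
\begin{proof}
Every traversal visits the first cell of $E$. Traversals with different
channels do so in different states, by determinism. This proves (1).

Every channel of $EXE$ is a channel of $E$, and by minimality all channels
of $E$ occur. A rightward traversal of $EXE$ consists of a rightward
traversal of the first $E$ followed by a path. So $[X]$ maps the rightward
channels onto themselves, and likewise the leftward channels. The paths are
therefore finite and have distinct ends, which proves (2).

A rightward path in $EXEX'E$ is a path in $EXE$ followed by a path in $EX'E$.
For a leftward path the order is reversed. This gives (3). For (4), a
computation entering $EXE$ either never gets through the first guard it
meets, or leaves as prescribed by $[X]$. It cannot accept inside.
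\end{proof}

A power $E^j$ is a guard with the same channels, and its map $[\varepsilon]$
is the $j$th power of that of $E$. We may therefore arrange that
$[\varepsilon]$ is the identity.

\subsection{The sliding-cut inequality}

Fix guards $E_a$ for $\Sigma_a^+$ and $E_b$ for $\Sigma_b^+$. For $i,j\ge1$
consider the words
\[
 E_a\,\la^i\lb^j\,E_b\qquad\text{and}\qquad E_b\,\lb^i\la^j\,E_a .
\]
A \emph{passage} in such a word is a computation that starts where an inward
traversal of a guard ends, and stops on leaving the word. Thus it starts from
a channel and ends in a channel. It is \emph{reflecting} if it leaves through
the guard at which it started.

Among the words of the first kind, choose one, $J$, whose passages end in the
fewest distinct channels. Let $\Lambda$ be the set of these channels and
$N=|\Lambda|$. Each element of $\Lambda$ is a leftward channel of $E_a$ or a
rightward channel of $E_b$. Define the core
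\[
 V(t,t')=J\,\lb^{t'}\la^{t}\,J .
\]
Its \emph{inner guards} are the $E_b$ in the first $J$ and the $E_a$ in the
second.

A \emph{colored family} on $V(t,t')$ is a set of finite computations on one
tape containing this core. Each starts and ends outside the core and has
color $a$ or $b$, and no configuration occurs twice in the family. The
\emph{weight} of the family is the number of traversals of the inner $E_a$ by
computations of color $a$, plus the number of traversals of the inner $E_b$
by computations of color $b$.

\begin{theorem}[Sliding cut]\label{thm:slide}
If $V(t,t')$ has a colored family of weight at least $\nu$ for all
sufficiently large $t$ and $t'$, then $m\ge\nu$.
\end{theorem}
\begin{proof}
Let $\ell$ be large. In this proof $O(1)$ means bounded independently of
$\ell$. Put $U_a=E_a\la^\ell E_a$ and $U_b=E_b\lb^\ell E_b$, and number their
middle cells $1,\dots,\ell$. Cut $i$ lies between cells $i$ and $i+1$.
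Exchanging the parts to the right of this cut gives the words
$E_b\lb^i\la^{\ell-i}E_a$ and $E_a\la^i\lb^{\ell-i}E_b$. We use the first to
mark about $\nu-N$ states at each cell, and the second to find about $N$
unmarked states.

\emph{Step 1: the marked states.}
For $1\le i<\ell$ take the given family on $V(\ell-i,i)$. For the $O(1)$
values of $i$ where none is given, take the empty family. Consider the
passages that it makes in the central factor $E_b\lb^i\la^{\ell-i}E_a$. Let
$\Lambda_i$ be the set of their starting channels, and let
$\Lambda_i^*\subseteq\Lambda_i$ correspond to the reflecting passages.

We have $\Lambda_i\subseteq\Lambda$. Indeed, a traversal of an inner guard
toward the center comes from the middle part of a copy of $J$. The
computation reached that part through a guard of this copy, so the traversal
ends a passage of $J$.

Every traversal of an inner guard begins or ends a central passage. A
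reflecting passage thus contributes at most two to the weight. Any other
passage has one traversal of each inner guard and contributes at most one.
Hence, for all but $O(1)$ values of $i$,
\begin{equation}\label{eq:weight}
 |\Lambda_i|+|\Lambda_i^*|\ge\nu .
\end{equation}

A rightward $\lambda\in\Lambda$ has a path in $U_b$, and a leftward one has a
path in $U_a$. Let $\lambda(i)$ be the state in which this path first visits
cell $i$. If $\lambda\in\Lambda_i$, its central passage follows the path until
it has crossed cut $i$. So the passage first visits cells $i$ and $i+1$ in the
states $\lambda(i)$ and $\lambda(i+1)$. For $1<i<\ell$ define
\[
 T_i=\{\lambda(i):\lambda\in\Lambda_{i-1}^*\cap\Lambda_i\text{ rightward}\}
 \cup\{\lambda(i):\lambda\in\Lambda_i^*\cap\Lambda_{i-1}\text{ leftward}\},
 \qquad S_i=Q\setminus T_i .
\]
All channels listed here belong to $\Lambda_i$, so the listed states are
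distinct. Passing from $\Lambda^*_{i-1}$ to the first intersection loses only
rightward channels of $\Lambda\setminus\Lambda_i$. The second intersection
loses only leftward channels of $\Lambda\setminus\Lambda_{i-1}$. Summing over
$i$ and using \eqref{eq:weight}, we get
\begin{equation}\label{eq:marked}
 \sum_i|T_i|\ge\sum_i\bigl(|\Lambda_i^*|-|\Lambda\setminus\Lambda_i|\bigr)-O(1)
 \ge(\nu-N)\ell-O(1).
\end{equation}

\emph{Step 2: the opposite order of the letters.}
Now consider the rightward paths in $U_a$ and the leftward paths in $U_b$.
Let their numbers be $m_a$ and $m_b$. Let $A_i$ be the set of states in which
the former visit cell $i$. Let $A_i^+\subseteq A_{i+1}$ and
$A_i^-\subseteq A_i$ be the sets of states they enter when crossing cut $i$
to the right and to the left. Define $B_i,B_i^+,B_i^-$ likewise for the
leftward paths in $U_b$. Since no configuration is repeated,
\begin{equation}\label{eq:flow}
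\begin{aligned}
 A_i&=A_{i-1}^+\sqcup A_i^-,&\qquad |A_i^+|&=m_a+|A_i^-|,\\
 B_i&=B_{i-1}^+\sqcup B_i^-,& |B_i^-|&=m_b+|B_i^+|.
\end{aligned}
\end{equation}

By the choice of $J$, the word $E_a\la^i\lb^{\ell-i}E_b$ has $N$ passages with
distinct ends. They are disjoint, so $m_a+m_b\ge N$. Each first crosses cut
$i$ either to the right into $A_i^+$ or to the left into $B_i^-$. If it
crosses to the right into a state of $B_{i+1}$, it has joined a leftward path
of $U_b$, and it must cross back into $B_i^-$. Similarly, if it crosses to the
left into $A_i$, it must cross back into $A_i^+$. A passage is finite, so at
some time it crosses to the right into $A_i^+\setminus B_{i+1}$ or to the left
into $B_i^-\setminus A_i$. Therefore
\begin{equation}\label{eq:opposite}
 m_a+m_b+|A_i^+\setminus B_{i+1}|+|B_i^-\setminus A_i|\ge2N .
\end{equation}

\emph{Step 3: the unmarked states.}
Let $1<i<\ell-1$. We claim that
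\begin{equation}\label{eq:return}
 |A_i^+\cap T_{i+1}|\le|A_i^-\cap S_i| .
\end{equation}
Take $q\in A_i^+\cap T_{i+1}$. The rightward and leftward paths in $U_a$ are
disjoint, so $q=\lambda(i+1)$ for a rightward $\lambda\in\Lambda_i^*$. The
central passage of $\lambda$ crosses cut $i$ into $q$. It is reflecting, so it
crosses back. In between it follows a rightward path of $U_a$, and hence it
returns in a state $q'\in A_i^-$. This is not its first visit to cell $i$,
whereas every state of $T_i$ occurs at the first visit of a passage in the
same family. Thus $q'\in S_i$. Distinct states $q$ give distinct passages and
hence distinct states $q'$. This proves \eqref{eq:return}.

By \eqref{eq:flow} and \eqref{eq:return}, we have
$m_a\le|A_i^+\cap S_{i+1}|$. Moreover $A_i^+\setminus B_{i+1}$ is contained
in the union of $A_i^+\cap T_{i+1}$ and $S_{i+1}\setminus B_{i+1}$. This gives
the first inequality below. The second is its mirror image, with left and
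right exchanged and the types exchanged.
\begin{align*}
 m_a+|A_i^+\setminus B_{i+1}|
 &\le|A_i^+\cap S_{i+1}|+|A_i^-\cap S_i|+|S_{i+1}\setminus B_{i+1}|,\\
 m_b+|B_i^-\setminus A_i|
 &\le|B_i^-\cap S_i|+|B_i^+\cap S_{i+1}|+|S_i\setminus A_i|.
\end{align*}
Sum both over $i$. By \eqref{eq:flow}, the six terms involving a given $S_i$
add up to $2|S_i|$. So \eqref{eq:opposite} yields
$\sum_i|S_i|\ge N\ell-O(1)$. Together with \eqref{eq:marked}, this gives
$m\ell\ge\nu\ell-O(1)$. Let $\ell$ tend to infinity.
\end{proof}

\section{Labelled channels and merges}\label{sec:labels}

\subsection{Small actions over a symmetric group}

We use two facts about a set $\Omega$ of size $k\ge10$. First, a proper
subgroup of $\Alt(\Omega)$ of index less than $\binom k2$ is the stabilizer
of a point \cite[Theorem~5.2A]{DM}.

The second is Babai's Unaffected Stabilizer Theorem~\cite{Babai}. Let $G$ be
a permutation group of degree $e$, where $k>2+\log_2e$. Let
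$\theta:G\to\Sym(\Omega)$ be a homomorphism whose image contains
$\Alt(\Omega)$. Call a point \emph{unaffected} if the image of its stabilizer
contains $\Alt(\Omega)$. Then the image of the pointwise stabilizer of all
unaffected points also contains $\Alt(\Omega)$.

\begin{lemma}[Labelling]\label{lem:labels}
Let $H$ be a permutation group on a finite set, and let
$\theta:H\to\Sym(\Omega)$ be a surjective homomorphism. Let $r\ge3$ be an
integer and $k=|\Omega|\ge2r+4$. Suppose that some subgroup whose image
contains $\Alt(\Omega)$ moves fewer than $(r+1)k$ points. Then there are an
$H$-invariant set $S$ and a map $\lab:S\to\Omega$ with these properties.
\begin{enumerate}
\item $\lab(g\chi)=\theta(g)\lab(\chi)$ for $g\in H$ and $\chi\in S$. The
fibers of $\lab$ have a common size between $1$ and $r$.
\item For $Y\subseteq\Omega$, let $H_Y$ consist of the elements that move only
points of $\lab^{-1}(Y)$. Then $\theta(H_Y)$ fixes $\Omega\setminus Y$
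pointwise, and it contains $\Alt(Y)$ if $|Y|\ge2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smallest set $S$ such that the elements moving only points of $S$
have image containing $\Alt(\Omega)$. Then $0<|S|<(r+1)k\le\binom k2$. Let
$\Gamma$ be the group of those elements whose image is even.

For $g\in H$, the group generated by $\Gamma$ and $g\Gamma g^{-1}$ acts
faithfully on $S\cup gS$, a set of fewer than $k^2$ points. A point outside
$S\cap gS$ is fixed by one of the two subgroups, so it is unaffected. By
Babai's theorem, $S\cap gS$ has the property that defines $S$. Hence $gS=S$,
and $\Gamma$ is normal in $H$.

For $\chi\in S$, the image of the stabilizer $\Gamma_\chi$ is proper in
$\Alt(\Omega)$, by minimality of $S$. Its index is at most $|S|$. It is
therefore the stabilizer of one element of $\Omega$, which we call
$\lab(\chi)$. Normality of $\Gamma$ gives the identity in (1), and
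transitivity on $\Omega$ makes the fibers equal in size.

The first assertion of (2) follows from (1). For the second, take a prime $p$
with $r<p<2r$, so that $p\ge5$. A $p$-cycle on $Y$ has a preimage in $\Gamma$
whose order is a power of $p$. This preimage acts trivially on each fiber
that it preserves, because the fiber has fewer than $p$ points. So it lies in
$H_Y$. The $p$-cycles generate $\Alt(Y)$.
\end{proof}

\subsection{The merge obstruction}

From now on the target recognizes the complement of one of our witnesses.
Let $\mathcal W$ be the set of nonempty words that act as permutations of
$\Omega$. Fix a guard $E$ for $\mathcal W$. After taking a power, we may
assume that $E$ acts as the identity. Let $H$ be its group, and let
$\theta(\perm X)$ be the action of $X$.

This is well defined. Suppose $X$ and $X'$ send a label $\omega$ to different
labels. Choose a prefix sending $u_1$ to $\omega$, and a suffix sending the
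two images to $y_0$ and $y_1$, respectively. In this context the source
accepts $EXE$ and loops on $EX'E$. So $\perm X\ne\perm{X'}$ by
Lemma~\ref{lem:guard}(4). By Lemma~\ref{lem:guard}(3), the map
$\theta:H\to\Sym(\Omega)$ is a homomorphism, and it is surjective.

For the rest of this section assume that Lemma~\ref{lem:labels} applies to
$H$, with $K=2r+1$. We verify this for each witness in
Section~\ref{sec:lower}. The \emph{label of a path} is the label of its
starting channel, if there is one.

\begin{lemma}[A merge cannot be ignored]\label{lem:merge}
Let $W\in\mathcal W$ fix each label in a set $Y$ of size $K+1$. Let $W'$ act
like $W$, except that it sends one label $u\notin Y$ to a label $v\in Y$.
Then $[W']$ and $[W]$ differ on some channel labelled in $Y$.
\end{lemma}
\begin{proof}
Suppose they agree on all such channels. Put $Z=W'EX$, where
$\perm X=\perm W^{-1}$. Then $Z$ sends $u$ to $v$ and fixes all other labels,
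and $[Z]$ fixes every channel labelled in $Y$.

For $g\in H$ put $Z^g=X_1EZEX_2$, where $\perm{X_1}=g^{-1}$ and
$\perm{X_2}=g$. Its action is that of $Z$ conjugated by $\theta(g)$.
Following a path through the three parts shows that $[Z^g]=g[Z]g^{-1}$ as
partial maps.

Call a channel \emph{straight} if its label is one of $y_0,\dots,y_K$. By
conjugating $Z$ we obtain words $Z_1,\dots,Z_K$ such that $Z_i$ sends $u_i$
to $y_1$ and fixes all other labels, and $[Z_i]$ fixes every straight
channel. For $g_1,\dots,g_K\in H_{\{y_0,\dots,y_K\}}$ consider the input
\[
 E\,Z_1^{g_1}\,E\,Z_2^{g_2}\,E\cdots E\,Z_K^{g_K}\,E .
\]
Define $\varphi(i)$ by $\theta(g_i)y_1=y_{\varphi(i)}$. The source goes from
$\rho_i$ to $\rho_{\varphi(i)}$ in one round trip. It accepts exactly when
iterating $\varphi$ from $1$ reaches $0$.

Split the run of the target at its traversals of the displayed copies of $E$.
Each piece is either a path in some $EZ_i^{g_i}E$, or is confined to an
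endmarker and the adjacent $E$. Pieces of the second kind do not depend on
the $g_i$. The outcome of the path of $\chi$ in $EZ_i^{g_i}E$ depends on $g_i$
only when $\chi$ is not straight and $\chi'=[Z_i]\chi$ is straight. Call this
event a \emph{query to $i$} with argument $\chi'$. Its \emph{answer} is
$g_i\chi'$. After an answer, the target follows that straight channel through
all remaining factors to an endmarker. Its configuration there depends on the
answer but not on $i$.

Let $H'=H_{\{y_1,\dots,y_K\}}$. It has at most $2r$ orbits on straight
channels: at most $r$ over $y_0$, and at most $r$ over the other labels. Run
the target, and choose $g_i\in H'$ at the first query to $i$. If the argument
lies in an orbit not met at an earlier first query, make $\varphi(i)$ an index
different from $i$ that has not yet been queried. This happens at most $2r$
times, and $K=2r+1$, so such an index exists.

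Suppose that an orbit is met at a second first query. Choose $g_i\in H'$ to
repeat the earlier answer, and choose all remaining $g_j$ in $H'$. The target
repeats a configuration at an endmarker, so it rejects. The source also
rejects, since $\varphi$ never takes the value $0$. This is impossible.

So no orbit is met twice, and the entire run is independent of the $g_j$ at
unqueried indices. Each queried index points to an index that is queried later
or never. Setting $\varphi=0$ at the unqueried indices makes the source accept.
Setting $\varphi=1$ there makes it reject. The target has the same outcome on
both inputs, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Every label has at least two channels.
\end{lemma}
\begin{proof}
Suppose each has one. Consider inputs $EXE$ followed by a fixed word that
sends two chosen labels to $y_0$ and all other labels to $y_2$. Let $\perm X$
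range over $H_\Omega$, and put $\pi=\theta(\perm X)$. The source accepts
exactly when $\pi(u_1)$ or $\pi(u_2)$ is a chosen label. Both outcomes occur.

Only the labelled paths in $EXE$ have outcomes that depend on $X$. Hence the
target follows such a path, and the first one starts from a channel $\chi$
independent of $X$. In some accepting run of the target, let $\chi'$ be the end
of the last such path. The target then accepts whenever $[X]\chi=\chi'$. This
condition prescribes just one value of $\pi$. It is met by an even $\pi$ that
the source accepts, a contradiction.
\end{proof}

\section{Counting traversals and the lower bounds}\label{sec:lower}

For each witness and all large $t,t'$, we frame $V(t,t')$ to obtain a word $W$
that acts as the identity. In $EWE$, take the paths labelled by trunks, and
color each with the type of its trunk. By Lemma~\ref{lem:guard}(2) they form a
colored family. It remains to bound its weight.

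\subsection{Two letters}

\begin{theorem}\label{thm:binary}
A target for the two-letter witness has $m\ge4n-O(n^{3/4})$ states.
\end{theorem}
\begin{proof}
We may assume $m\le4n$. Then $H$ moves at most $4n\le rk$ channels, so
Lemma~\ref{lem:labels} applies.

\emph{Passes.}
For $t\ge|E_a|$, write $\la^tE_a=E_aX_tE_a$. Apply Lemma~\ref{lem:guard}(3) to
the guard $E_a$. It gives $\perm{X_{t_1+t_2}}=\perm{X_{t_1}}\perm{X_{t_2}}$, so
$\perm{X_t}=\sigma^t$ for a fixed permutation $\sigma$ of the channels of
$E_a$.

Call a traversal of the factor $\la^tE_a$ of $V(t,t')$ a \emph{pass}. Each pass
contains a traversal of the inner guard. If it gets through the first guard it
meets with channel $\chi$, then it ends in $\sigma^t\chi$ or $\sigma^{-t}\chi$,
according to its direction. The outcome of any other visit to this factor is
independent of $t$.

Let $\Delta$ be a cycle of $\pi_\la$, of prime length $p$. A
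\emph{$\Delta$-channel} is a channel whose $\sigma$-cycle has length divisible
by $p$. Let $m_\Delta$ be their number. A \emph{$\Delta$-pass} is a pass ending
in such a channel. A product of two of our primes, equal or not, exceeds $m$.
So each channel belongs to at most one $\Delta$, and no $\sigma$-cycle has
length divisible by $p^2$.

Choose a positive integer $\mu\equiv1\pmod p$ divisible by every positive
integer up to $4n$ that is prime to $p$. Then $\tau=\sigma^\mu$ splits the
$\Delta$-channels into cycles of length $p$ and fixes the other channels. To
\emph{shift $\Delta$ by $e$} means to replace $t$ by $t+e\mu$. For the target,
this applies $\tau^{\pm e}$ to the end of each $\Delta$-pass and changes no other
pass. For the source, it advances the calls of $\Delta$ by $e$ places in
$\Delta$ and affects no other call. By Lemma~\ref{lem:exits}, as $e$ ranges
modulo $p$, the trunk of a call of $\Delta$ ranges over the $p$ distinct trunks
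$(\ex_a(q),a)$, $q\in\Delta$. Call these the \emph{trunks of $\Delta$}.

Make the corresponding definitions for the cycles of $\pi_\lb$, using the
factor $E_b\lb^{t'}$. Summing over all $2s$ cycles gives
$\sum_\Delta m_\Delta\le2m$.

\emph{The frame.}
Fix $t,t'$. The $s$ calls of a cycle have distinct trunks, and there are $s$
cycles of each type. We can therefore activate one call per cycle so that all
active calls have distinct trunks. Reserve each such trunk for its call.

Next treat the cycles in turn. For $\Delta$, choose $e\in\{1,\dots,p-1\}$ such
that the shifts by $e,2e,\dots,se$ take its active call to unreserved trunks,
and reserve these $s$ trunks for it as well. At most $s(s+1)$ trunks of one
type are ever reserved, and each excludes at most $s$ values of $e$. So the
choice is possible by \eqref{eq:parameters}. Let $W$ be the word given by
Lemma~\ref{lem:frame}. It acts as the identity, and it still does after any one
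of the chosen shifts.

\emph{Trunks with no $\Delta$-pass.}
Fix $\Delta$. For each unreserved trunk of $\Delta$, count the $\Delta$-passes on
all paths in $EWE$ with that label. Suppose the count is zero for every trunk in
a set $Y$ of size $K+1$. Shift $\Delta$ so that the trunk of its active call lies
in $Y$, and call the new word $W'$. The paths labelled in $Y$ keep their ends,
contrary to Lemma~\ref{lem:merge}. So the count is zero for at most $K$ trunks.

\emph{Trunks with one $\Delta$-pass.}
For each trunk with count one, select the channel in which its $\Delta$-pass
ends. These channels are distinct. Suppose that two of them, $\chi$ and $\chi'$,
satisfy $\chi'=\tau^{\pm je}\chi$ with $1\le j\le s$, the sign being that of their
direction. Shift $\Delta$ by $je$. The path that used $\chi$ proceeds as before up
to its $\Delta$-pass, which now ends in $\chi'$. From there it proceeds as the
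other path did, since no further $\Delta$-pass occurs. It therefore ends in a
channel with a different label. This contradicts Lemma~\ref{lem:labels}(1),
because the shifted word acts as the identity.

Thus, along each cycle of $\tau^{\pm e}$, every selected channel is followed by $s$
unselected ones. The count is one for at most $m_\Delta/(s+1)$ trunks.

\emph{The weight.}
Each cycle has at least $2h-s(s+1)$ unreserved trunks, all of its own type. By
\eqref{eq:parameters}, the weight is at least
\[
 \sum_\Delta\Bigl(2\bigl(2h-s(s+1)-K\bigr)-\frac{m_\Delta}{s+1}\Bigr)
 \ge 8sh-4s^2(s+1)-4sK-\frac{8n}{s+1}=4n-O(n^{3/4}).
\]
This holds for all large $t,t'$, and Theorem~\ref{thm:slide} finishes the proof.
\end{proof}

\subsection{Four letters}\label{sec:four}

The four-letter witness has only a bounded number of labels. We show that the
paths of just four trunks must make almost $4d$ traversals.

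\begin{theorem}\label{thm:four}
A target for the four-letter witness has $m\ge4(d-\kappa)=4n-O(1)$ states.
\end{theorem}
\begin{proof}
We may assume $m<4d$. We describe the argument for type $a$. For type $b$,
exchange left and right in everything that concerns the guard $F$ below.

\emph{Positions.}
Choose a guard $F$ for $\Sigma_a^+$ that induces the identity on $D_a$ and whose
map $[\varepsilon]$ is the identity. Take $E_a=FF$. Let $G$ be the group of $F$.

Two words of $\Sigma_a^*$ that induce different permutations of $D_a$ are
distinguished by a context. Indeed, put them inside the third part of a core,
between words chosen so that some call exits in $P_a$ in just one of the two
cases. Then start the source at that call, and accept on just one of the two
resulting trunks. As for $H$, we obtain a surjective homomorphism
$G\to\Sym(D_a)$. Since $m<4|D_a|$, Lemma~\ref{lem:labels} applies to $G$ with
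$r=3$. We call the resulting labels \emph{positions}. Thus a position is an element
of $D_a$, and it has at most three channels of $F$.

Fix $t,t'$. Activate all calls, and reserve for each the trunk formed by its entry
and its type. Since $\pi_\la$ fixes $P_a$ pointwise and $\pi_\lb$ fixes $P_b$
pointwise, the framed word $W$ acts as the identity. For $g\in G$, obtain $W_g$ by
inserting a word $X$ with $\perm X=g$ between the two halves of the inner guard
$E_a$. For $g=1$ insert nothing.

A \emph{pass} is now a traversal of this factor $FXF$. Its \emph{channel} is the
channel of its traversal of the second $F$. Its \emph{position} is the position of
that channel, if there is one. If $W_g\in\mathcal W$, the paths in $EW_gE$ are
disjoint, so together they make at most three passes at each position. Replacing
$g$ by $g'g$, with $g'\in G_Y$, changes only passes at positions in $Y$.

The source, entering the second $F$ in a state outside $P_a$, comes out as one of
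the two unreserved trunks $(w_a,a)$ and $(w_b,a)$. For such a trunk $v$, let $D_v$
be the set of states leading to it. The two sets $D_v$ partition
$D_a\setminus P_a$.

\emph{Labelling the channels of $E$.}
Take six positions $Y\subseteq P_a$ and an element $g\in G_Y$ inducing a $3$-cycle.
Then $W_g$ acts as a $3$-cycle of calls, and $[W_g]$ differs from $[W]$ on at most
$18$ channels. So $\perm W^{-1}\perm{W_g}\in H$ moves at most $18$ channels and maps
to a $3$-cycle. The images of $k-2$ suitable conjugates generate $\Alt(\Omega)$.
Hence Lemma~\ref{lem:labels} applies to $H$ with $r=18$, and $K=2r+1$ as required.

Fix one of the two trunks $v$. The paths labelled $v$ will be called
\emph{$v$-paths}; there are at most $18$. A position is \emph{light} if the
$v$-paths together pass there at most once.

In $W$, at least $\kappa/2$ positions of $P_a$ are light. To see this, note that each
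call of type $a$ is moved by $W_g$ for some $g\in G_{P_a}$. Every path labelled by
that call then changes its end, so it has a pass at a position in $P_a$. By
Lemma~\ref{lem:two}, these paths use at least $2\kappa$ of the at most $3\kappa$
passes at $P_a$. At most $\kappa$ passes remain for the $v$-paths.

\emph{Shortcuts.}
Suppose $Y$ is a set of at least $\kappa/2$ light positions in
$W_g\in\mathcal W$. We claim that there is $g'\in G_Y$ such that, in $W_{g'g}$, the
$v$-paths avoid five positions of $Y$ and make no new passes outside $Y$.

If five positions are already avoided, take $g'=1$. Otherwise, since
$\kappa/2-4>18\cdot136$, one $v$-path passes at $136$ positions of $Y$. Let
$\chi_0,\dots,\chi_{135}$ be the channels of these passes, in order of time. For an
interval $I$ of at least six indices, let $Y(I)$ be the corresponding set of
positions. Let $o(I)$ be the number of orbits of $G_{Y(I)}$ on the channels at these
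positions. Each orbit contains a channel at every position of $Y(I)$, so
$1\le o(I)\le3$. For the same reason, if $I'\subseteq I$ then $o(I')\ge o(I)$, and
equality means that the orbits for $I'$ are the restrictions of those for $I$.

Two of $\chi_0,\chi_{45},\chi_{90},\chi_{135}$ lie in one orbit for $[0,135]$. Either
they also lie in one orbit for the interval between them, or $o$ is larger on that
interval. In the second case repeat the argument inside it with spacing $15$, and then
if necessary with spacing $5$. The value of $o$ cannot increase three times. So there
are indices with $j\ge i+5$ and an element $g'\in G_{Y([i,j])}$ with
$g'\chi_i=\chi_j$. If these two channels are leftward, replace $g'$ by its inverse.

In $W_{g'g}$, the path proceeds as before up to the pass that had channel $\chi_i$. It
then continues as it did after the pass with channel $\chi_j$. Since the positions are
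light, the retained parts of this path and the other $v$-paths do not meet
$Y([i,j])$, and they are unchanged. Only one pass remains at the six or more positions
of $Y([i,j])$. This proves the claim.

\emph{Few positions of $D_v$ are light.}
Suppose that $D_v$ has at least $\kappa/2$ light positions in $W$. Apply the claim first
inside $P_a$ and then inside $D_v$. Both modifications preserve the set $P_a$. We obtain
a word $W_g\in\mathcal W$ that fixes all trunks, and whose $v$-paths avoid a position
$z\in P_a$ and five positions of $D_v$. Let $Y$ consist of these six positions, and
choose $g'\in G_Y$ moving $z$.

The word $W_{g'g}$ acts like $W_g$, except that it sends one call to $v$. The maps
$[W_{g'g}]$ and $[W_g]$ differ on at most $18$ channels, none labelled $v$. There are
$4\kappa+4$ trunks, so the maps agree on all channels of some $K+1$ trunks including $v$.
This contradicts Lemma~\ref{lem:merge}.

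Hence, for both trunks $v$, the $v$-paths in $EWE$ pass at least twice at all but at most
$\kappa/2$ positions of $D_v$. Paths of color $a$ thus traverse the inner $E_a$ at least
$2(d-\kappa)$ times. The same holds for color $b$ and the inner $E_b$.
Theorem~\ref{thm:slide} gives $m\ge4(d-\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, both witnesses have at most $n$ states, and Theorems~\ref{thm:binary}
and~\ref{thm:four} give the two bounds. Increasing $c$ covers the remaining $n$. The last
assertion follows from $C_2(n)\le C_j(n)\le4n$.
\end{proof}

\section{Halting automata and GMP's convention}\label{sec:other}

In GMP's model, stationary moves are allowed and a final state accepts on any cell. For a
language that is neither empty nor universal, the minimum numbers of states in the two
models differ by at most one \cite[Section~8]{Arif1}. Theorem~\ref{thm:main} therefore
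holds in GMP's model, with a larger constant. In particular, four letters come within an
additive constant of the value $4n-3$ that \cite{Arif2} attains with $(2n)^{n-1}$ letters.

The witnesses also determine the leading factors of two related conversions. A 2DFA is
\emph{direction-determinate} if all transitions into a given state move in the same
direction. Every 2DFA has an equivalent halting automaton with $4n+O(1)$ states, and an
equivalent direction-determinate one with $2n$ states~\cite{GMP,KO20}.

\begin{corollary}
Over two letters, making an $n$-state 2DFA halt on every input requires $4n-O(n^{3/4})$
states in the worst case, and making it direction-determinate requires $2n-O(n^{3/4})$.
Over four letters the bounds are $4n-O(1)$ and $2n-O(1)$.
\end{corollary}
\begin{proof}
A halting automaton can be complemented with one more state. Send every rejecting halt into
a new final state that sweeps left, and make the old accepting configuration halt. A
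direction-determinate automaton can be complemented with twice its number of states
\cite[Theorem~7.1]{Arif1}. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

Complementing a 2DFA costs a factor of four over every alphabet with at least two letters.
With four letters the cost is determined up to an additive constant.

We have not determined the exact cost over any fixed alphabet. Our count gives four target
states for almost every bank state, but none for the states that carry labels. It remains
open whether some fixed alphabet attains $4n-3$ in GMP's convention, and whether the error
term $O(n^{3/4})$ for two or three letters can be made constant.

\end{document}
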